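\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\R{\mathbb{R}}
\newcommand\Tm{T_{\max}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Blowup in the solid fuel model]{Finite-time blowup in the solid fuel model\\ with reactant consumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the combustion system $u_t=\Delta u+ve^u$, $v_t=d\Delta v-ve^u$ with the Frank-Kamenetskii reaction rate. Herrero, Lacey and Vel\'azquez proved that for every $d>0$ its Cauchy problem is globally solvable for all bounded nonnegative data. We show that this fails for a solid fuel, $d=0$, in every dimension $n\geq 2$: the temperature can blow up in finite time although the amount of fuel per unit volume is bounded. The exponential growth of the rate is the lowest for which this is possible. In the proof, the fuel is arranged along a space-filling curve, so that a small flame is preheated by its own wake on an increasing number of scales.

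\medskip
\noindent{\bf Keywords:} solid combustion; reaction-diffusion-ODE system; control of mass; blowup of solutions.
\end{abstract}
\maketitle

\section{Introduction}

A basic question in the theory of thermal explosion is whether the singularities of the ignition equation $u_t=\Delta u+e^u$ (see \cite{BE}) survive when the consumption of the reactant is taken into account. The reaction can then release only a bounded amount of heat per unit volume, so one expects the temperature to stay finite. For systems with such a balance law, the problem of global existence goes back to R.~Martin, and much is known when both components diffuse \cite{P}.

In a solid, heat is conducted but the reactant does not move. The known global existence theorems for the exponential rate and large data require a diffusing reactant, and to our knowledge the solid case has remained open. We settle it, in the negative, in all dimensions $n\geq2$.

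The temperature $u$ and the fuel concentration $v$ satisfy
\begin{align}
u_t&=\Delta u+ve^u, && x\in\Omega,\ t>0,\label{eq1}\\
v_t&=d\Delta v-ve^u, && x\in\Omega,\ t>0,\label{eq2}
\end{align}
where $d\geq0$ and $\Omega$ is either $\R^n$ or a bounded smooth domain. In the latter case, each diffusing component satisfies the homogeneous Neumann condition. The initial data are
\begin{equation}\label{ini}
u(\cdot,0)=u_0\geq0,\qquad v(\cdot,0)=v_0\geq0,\qquad u_0,v_0\in L^\infty(\Omega).
\end{equation}
The resulting picture is as follows.
\begin{itemize}
\item If $d>0$ and $\Omega=\R^n$, all solutions are global. This is the theorem of Herrero, Lacey and Vel\'azquez \cite{HLV}, recalled in Remark~\ref{rem:global}.
\item If $d=0$, solutions are global when $\|v_0\|_\infty$ is small. They are global for all data when $e^u$ is replaced by a subexponential rate. See Proposition~\ref{prop:small} and Remark~\ref{rem:sub}.
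\item If $d=0$ and $n\geq2$, some solutions of \eqref{eq1}--\eqref{ini} blow up in finite time. This is Theorem~\ref{thm}. It covers $\R^n$, all balls and all bounded smooth planar domains.
\end{itemize}

\begin{rem}[Earlier blowup results]
Pierre and Schmitt \cite{PS} showed, using specially constructed nonlinearities, that control of mass does not prevent blowup. For a diffusing fuel, blowup has recently been obtained for rates $v\exp(u^q)$ with suitable $q>1$ \cite{BP}, and by \cite{HLV} it is impossible for $q=1$. For reaction-diffusion-ODE systems with control of mass, blowup of the non-diffusing component was proved in \cite{MKSZ}. In our problem the non-diffusing component decreases in time, and it is the diffusing one that becomes unbounded.
\qed
\end{rem}

\begin{rem}[The mechanism]
A flame of size $\delta$ needs a temperature of about $\log\delta^{-2}$. If it collapses onto a fixed point, it exhausts the fuel there before it arrives. We therefore let it travel along a Peano curve, covering equal areas in equal times. Its wake then supplies a fixed amount of preheating on each scale between $\delta$ and the size of the square being filled. Thus an arbitrarily small flame can move through a medium which is cold on the scale of that square.

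The fuel is placed in small pellets which ignite one another, as in the point-source flame models of \cite{BV,MHGB}. A fixed point argument selects their positions and masses so that they ignite on schedule. To control the fuel which is still waiting, we integrate the ODE explicitly and propagate a pointwise integrable bound on the reaction term by a continuity argument, a technique used in \cite{MKSZ}.
\qed
\end{rem}

System \eqref{eq1}--\eqref{eq2} with $d=0$ is the Frank-Kamenetskii approximation of the standard model of gasless combustion and of self-propagating high-temperature synthesis \cite{BE,MW}. The second equation is often written as $v_t=-\epsilon ve^u$ with $0\leq v_0\leq1$. In that normalization, our result holds for all sufficiently small $\epsilon>0$.

\section{Global-in-time solutions}\label{sec:global}

This section describes the cases in which blowup is excluded. We start with the local theory for $d=0$. Equation \eqref{eq2} gives
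\begin{equation}\label{E}
v=v_0e^{-E},\qquad\text{where}\quad E(x,t)=\int_0^te^{u(x,s)}\,ds,
\end{equation}
so the problem reduces to the integral equation
\begin{equation}\label{duh}
u(t)=e^{t\Delta}u_0+\int_0^te^{(t-s)\Delta}\big(v_0e^{u-E}\big)(s)\,ds.
\end{equation}
The contraction principle in $L^\infty$ gives a unique maximal solution on an interval $[0,\Tm)$. It is nonnegative, and $u$ is unbounded on $\Omega\times[0,\Tm)$ if $\Tm<\infty$.

\begin{rem}[Continuous dependence]\label{rem:cont}
Suppose that a solution is bounded on $\Omega\times[0,T]$. If $u_0^k\to u_0$ in $L^\infty$, and if $v_0^k$ is bounded in $L^\infty$ with $\|v_0^k-v_0\|_1\to0$, then $u^k\to u$ uniformly on $\Omega\times[0,T]$. This follows from \eqref{duh}, the $L^q$--$L^\infty$ estimate for $e^{t\Delta}$ with a finite $q>n/2$, and Gronwall's lemma.
\qed
\end{rem}

\begin{rem}[Diffusing fuel]\label{rem:global}
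For $d>0$ and $\Omega=\R^n$, problem \eqref{eq1}--\eqref{ini} has a global solution for all bounded nonnegative data \cite{HLV}. Earlier results in bounded domains cover polynomial rates \cite{M,HMP}, subexponential rates \cite{HY}, and the exponential rate with small $\|v_0\|_\infty$ \cite{B}. Bounds in the whole space which are uniform in time are proved in \cite{LRR} and, for some superexponential rates, in \cite{W}.
\qed
\end{rem}

The results of \cite{B,HY} have elementary counterparts for $d=0$.

\begin{prop}\label{prop:small}
Let $d=0$. There is $M_\Omega>0$ such that $\Tm=\infty$ whenever $\|v_0\|_\infty<M_\Omega$.
\end{prop}

\begin{proof}
Let $M=\|v_0\|_\infty$, $t<\min\{1,\Tm\}$ and $z=\sup_{\Omega\times[0,t]}u$. In \eqref{duh}, the times with $t-s\leq e^{-z}$ contribute at most $M$. We have $\int ve^u\,ds\leq M$ at each point. Hence, by the Gaussian upper bound for the heat kernel, the times with $t-s\in[l,3l]$ contribute at most $C_\Omega M$ for each $l$. The same holds at times earlier than $t$, so
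\[
z\leq\|u_0\|_\infty+M+C_\Omega M(1+z).
\]
If $C_\Omega M<1$, this gives $\Tm>1$. Since $v\leq M$, the argument can be repeated.
\end{proof}

\begin{rem}\label{rem:sub}
Replace $e^u$ by a locally Lipschitz rate $h$ such that $0\leq h(u)\leq C_\epsilon e^{\epsilon u}$ for every $\epsilon>0$. Splitting the integral at $t-s=e^{-\epsilon z}$, we obtain global existence for all data.
\qed
\end{rem}

\section{Blowup in finite time for a solid fuel}

From now on $d=0$, so that
\begin{equation}\label{solid}
u_t=\Delta u+ve^u,\qquad v_t=-ve^u .
\end{equation}

\begin{theorem}\label{thm}
There is an absolute constant $M$ such that the following holds for every $n\geq2$ and every $\varepsilon>0$.
\begin{itemize}
\item[(a)] Let $\Omega$ be $\R^n$ or a bounded smooth domain. If $n\geq3$, assume that $\Omega$ is invariant under all rotations about some axis. Then there are a smooth bounded $u_0\geq0$ and a compactly supported $v_0$ with
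\[
0\leq v_0\leq M,\qquad\int_\Omega(u_0+v_0)\,dx\leq\varepsilon,
\]
such that the solution of \eqref{solid} blows up at a time $\Tm\leq\varepsilon$. The function $v_0$ is smooth outside one point if $n=2$, and outside one $(n-2)$-sphere if $n\geq3$.
\item[(b)] If $\Omega=\R^n$, there are bounded nonnegative $u_0,v_0\in C^\infty(\R^n)$ with $v_0\leq M$ such that $\Tm\leq\varepsilon$.
\end{itemize}
\end{theorem}

\begin{rem}
In both parts, $v_0$ oscillates on arbitrarily small scales. We do not know whether blowup is possible for uniformly continuous $v_0$, or for $n=1$. The proof is by contradiction and does not identify the blowup set.
\qed
\end{rem}

\begin{rem}
For $\Omega=\R^n$ and the data of Theorem~\ref{thm}, the global solutions $(u^d,v^d)$ of \cite{HLV} satisfy $\sup_{\R^n\times(0,\Tm)}u^d\to\infty$ as $d\to0$. Otherwise, along a subsequence, $u^d$ would converge locally uniformly and $v^d$ weakly-$*$ to a bounded solution of \eqref{solid} on $(0,\Tm)$. So no bound in that theorem can be uniform in $d$.
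\qed
\end{rem}

The construction takes place in the plane. Let $G(z,l)=(4\pi l)^{-1}e^{-|z|^2/4l}$ for $l>0$, and $G=0$ for $l\leq0$. The \emph{potential} of a measure $\nu$ on $\R^2\times\R$ is
\[
G*\nu(x,t)=\int G(x-y,t-r)\,d\nu(y,r),
\]
and we call $t-r$ the \emph{lag} of the source $(y,r)$. We shall often use the bounds
\begin{equation}\label{G}
\begin{gathered}
G\leq C\min\{l^{-1},|z|^{-2}\},\qquad|\nabla G|\leq C\min\{l^{-3/2},|z|^{-3}\},\qquad|\partial_lG|\leq Cl^{-2},\\
G(z,l')\leq3G(z,3l)\quad\text{for } l\leq l'\leq3l.
\end{gathered}
\end{equation}

Fix a number $C_0\geq1$ such that
\begin{equation}\label{C0}
C_0^{-1}\leq he^{h/4}G(z,l)\leq C_0\qquad\text{if }h\geq20,\ \ \big||z|-h\big|\leq1,\ \ -5\leq l-h\leq3 .
\end{equation}
Put $D=e^{-5}/(8C_0)$, choose $\sigma_*>20$ with $3C_0e^{-\sigma_*/4}\leq D/2$, and put
\[
\mu=\frac{e^{-\sigma_*/4}}{100\,C_0(\sigma_*+3)}.
\]
The remaining parameters are a small $\rho>0$, a large integer $J$, large numbers $K$ and $\Lambda$, and a large even integer $m_0$. They are chosen \emph{in this order}, each depending on the previous ones. Only $m_0$ depends on $\Omega$ and $\varepsilon$. The letter $C$ denotes absolute constants. Constants $C_K$ may depend on $\rho,J,K$, but not on $\Lambda$ or $m_0$. We set
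\[
P=K^8,\qquad\kappa=\frac{e^{-10K}}{6\pi},\qquad b=3^\beta,\qquad\lambda=\frac{\log3}{\Lambda}\leq\frac\kappa3,
\]
where $\beta$ is the least integer with $2\cdot3^{-\beta/2}\leq\kappa$. Note that $\beta\geq K$ and $b\geq e^{20K}$.

\medskip
We first construct a Peano curve. For even $m\geq m_0$, let $c_m=m^4$ in case (a) and $c_m=2\cdot3^{m/2}\geq m^4$ in case (b). Starting at the origin and moving to the right, place side by side on the horizontal axis $c_{m_0}$ squares of area $K3^{-m_0}$, then $c_{m_0+2}$ squares of area $K3^{-m_0-2}$, and so on. Continue the row to the left by infinitely many squares of area $K3^{-m_0}$. The squares of area $K3^{-m}$ form \emph{block} $m$.

Let $T=\sum c_m3^{-m}$, which tends to $0$ as $m_0\to\infty$. Divide $(-\infty,T)$ into consecutive intervals, one of length $3^{-m}$ for each square of block $m$, so that time $0$ corresponds to the origin. Let $m(t)$ be the number of the block corresponding to time $t$. Give the squares alternately rising and falling diagonals. Since each $c_m$ is even, these form a continuous zigzag.

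An interval $I$ of \emph{generation} $k$ has length $3^{-k}$ and carries a rectangle $Q_I$ of area $K|I|$ with a directed diagonal. To obtain the next generation, cut $I$ into thirds and $Q_I$ into three congruent strips. Order the strips and direct their diagonals so that they form a zigzag between the endpoints of the old diagonal. If the sides of $Q_I$ have ratio $3^\alpha$, $\alpha\geq0$, the two possible cuts replace $\alpha$ by $\alpha+1$ (a \emph{thinning} cut) or by $|\alpha-1|$ (a \emph{fattening} cut). We shall always have $\alpha\leq\beta+1$.

By induction, the rectangles of two adjacent intervals, of any generations, lie in adjacent quadrants at the common endpoint of their diagonals. So they share a boundary segment starting there.

There is a unique continuous curve $p$ with $p(I)\subset Q_I$ for all $I$. Since $|Q_I|=K|I|$,
\begin{equation}\label{area}
\int_Ig(p(s))\,ds=\frac1K\int_{Q_I}g(y)\,dy\qquad\text{for Borel functions } g\geq0.
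\end{equation}
The heat produced by a unit source moving along $p$ is measured by
\[
A(x,t;l)=\int_{-\infty}^{t-l}G(x-p(s),t-s)\,ds,\qquad a(t;l)=A(p(t),t;l),\qquad a_k(t)=a(t;3^{-k}).
\]

\begin{lemma}\label{lem:A}
For every choice of the cuts,
\begin{itemize}
\item[(i)] $0\leq A(x,t;l)-A(x,t;3l)\leq3/K$;
\item[(ii)] $|A(x,t;l)-A(x',t';l)|\leq C/K$ if $|x-x'|^2+|t-t'|\leq l$;
\item[(iii)] $A(x,t;3^{-m(t)})\leq CK^{-1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{G} and \eqref{area}, the lags in $[l,3l]$ contribute at most $3K^{-1}\int G(y,3l)\,dy=3/K$. This is (i). If we count only the sources lying in a strip of width $w$, the same computation gives the bound
\begin{equation}\label{strip}
\frac{3w}{K\sqrt{12\pi l}}.
\end{equation}
Summing \eqref{strip}, we see that the sources in block $m'$ with lags at least $l$ contribute at most $C(K3^{m'}l)^{-1/2}$. Let $m=m(t)$. For $m'\in\{m,m-2\}$ take $l=3^{-m}$. For $m'\leq m-4$, all lags are at least $c_{m'+2}3^{-m'-2}$, so the contribution is at most $CK^{-1/2}(m')^{-2}$. This proves (iii).

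For (ii), let $t'\leq t$. By (i), discarding the times $s>t-3l$ changes each integral by at most $3/K$. For $s<t-3l$, the integrands differ by at most
\[
C\big(l/(t-s)\big)^{1/2}G\big(x-p(s),4(t-s)\big).
\]
So the lags in $[3^il,3^{i+1}l]$ contribute at most $C3^{-i/2}/K$ to the difference.
\end{proof}

Fat rectangles give more heat than thin ones. We use this to keep the gain per generation close to $\kappa$ on average. For a number $S=S(K)>0$ specified below, put
\[
N(m)=\Big\lfloor\frac{\kappa m-S}{\kappa-\lambda}\Big\rfloor .
\]
When a time $t$ is given, we write $m=m(t)$, $N=N(m)$ and
\[
\theta=\theta(t)=\lambda N,\qquad l_*=l_*(t)=3^{-N-\beta}.
\]
For large $m_0$ we have $m\leq N\leq3m/2$, $\ 0\leq N(m+2)-N(m)\leq4$, and
\begin{equation}\label{theta}
\theta-S-\kappa\leq\kappa(N-m)\leq\theta-S,\qquad e^{\Lambda\theta}=3^N.
\end{equation}

The cuts are chosen recursively in the generation. Let $I$ be an interval of generation $k$ in block $m$, with left endpoint $t_I$. Let $p_k$ be the piecewise linear curve which follows the diagonals of generation $k$, and put
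\[
\chi(I)=\int_{-\infty}^{t_I-|I|}G\big(p_k(t_I)-p_k(s),t_I-s\big)\,ds-\kappa(k-m).
\]
We use the thinning cut for $Q_I$ if $\chi(I)>0$, $k<N(m)$ and $\alpha\leq\beta$. Otherwise we use the fattening cut.

\begin{lemma}\label{lem:feed}
There is $C_1=C_1(K)$, independent of $S$, such that for all $t<T$:
\begin{itemize}
\item[(i)] $|a_k(t)-\kappa(k-m)|\leq C_1$ for $m\leq k\leq N$;
\item[(ii)] $a_{k+1}(t)-a_k(t)\geq\kappa$ for $k\geq N+\beta$;
\item[(iii)] $|p(t)-p(s)|^2\leq CKb\,(t-s)$ if $0\leq t-s\leq3^{-m}$, and the factor $b$ can be omitted if $t-s\leq l_*$.
\end{itemize}
\end{lemma}

\begin{proof}
For $k\geq m$, let $I_k\ni t$ be the interval of generation $k$, and let $I_k^-$ be the preceding one. The sources in $a_{k+1}(t)-a_k(t)$ lie in the rectangles of these two intervals. If both have $\alpha\leq1$, the sources satisfy $|p(t)-p(s)|^2\leq\frac{40}3K3^{-k}$, and so
\begin{equation}\label{hot}
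a_{k+1}(t)-a_k(t)\geq\frac23\cdot\frac{e^{-10K}}{4\pi}=\kappa .
\end{equation}
If both have $\alpha\geq\beta$, then \eqref{strip} gives
\begin{equation}\label{cold}
a_{k+1}(t)-a_k(t)\leq2\cdot3^{-\beta/2}\leq\kappa .
\end{equation}
After $\beta$ consecutive fattening cuts we have $\alpha\leq1$. This proves (ii). For (iii), choose $k$ with $3^{-k-1}<t-s\leq3^{-k}$ and estimate the diameters of the two rectangles.

Put $\chi_k=a_k(t)-\kappa(k-m)$. We have $|p-p_k|\leq C(Kb3^{-k})^{1/2}$. By \eqref{G}, both $\chi(I_k)$ and $\chi(I_k^-)$ therefore differ from $\chi_k$ by at most some $C'=C'(K)\geq1$.

Let $m+\beta\leq k\leq N-4$, and suppose that $\chi_{k'}>C'$ for $k-\beta\leq k'<k$. The ancestors of $I_k$ and $I_k^-$ in generation $k'$ are among $I_{k'}$ and $I_{k'}^-$. So the rule gives $\alpha\geq\beta$ for both rectangles of generation $k$, and $\chi_{k+1}\leq\chi_k$ by \eqref{cold}. In the same way, if $\chi_{k'}<-C'$ for these $k'$, then $\chi_{k+1}\geq\chi_k$ by \eqref{hot}. Since $|\chi_m|\leq1$ and $|\chi_{k+1}-\chi_k|\leq1$ by Lemma~\ref{lem:A}, statement (i) holds with $C_1=C'+\beta+5$.
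\end{proof}

We now fix $S=C_1+2\beta+4$. The next step selects, at each time, the scale at which the accumulated heat reaches the level $\theta-D$. This is a stopping time construction of Whitney type. Call an interval $I$ of our family \emph{ripe} if
\[
a(s;|I|)\geq\theta(s)-D\qquad\text{for all } s \text{ with }\operatorname{dist}(s,I)\leq P|I|.
\]
For large $m_0$, such times $s$ belong to the block of $I$ or to an adjacent one. The thirds of a ripe interval are ripe. The maximal ripe intervals are called \emph{cells}, and $\tau(t)$ denotes the length of the cell containing $t$.

\begin{lemma}\label{lem:cell}
The cells tile $(-\infty,T)$, and the lengths of adjacent cells differ by a factor of at most $3$. Moreover,
\begin{itemize}
\item[(i)] $C_K^{-1}3^{-N}\leq\tau(t)\leq l_*/b^2$;
\item[(ii)] $\tau(s)\leq3\tau(t)+2|t-s|/P$;
\item[(iii)] $\theta-D\leq a(t;\tau(t))\leq\theta-D+CK^{-1}\log K$;
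\item[(iv)] $a(t;l)\geq\theta-D-1-\frac14\log\big(l/\tau(s)\big)$ if $l=t-s\in[\tau(s),l_*]$.
\end{itemize}
\end{lemma}

\begin{proof}
For $k\leq N+3\beta$, Lemmas \ref{lem:A}(i), \ref{lem:feed}(i) and \eqref{theta} give $a_k(t)\leq\theta-S+C_1+\beta<\theta-D$. So intervals of these generations are not ripe. By Lemma~\ref{lem:feed}(i),(ii) and \eqref{theta}, all intervals of generation $k\geq N+C_K$ are ripe. This proves the tiling property and (i).

Let $I$ be a cell. Directly from the definition, every $I'$ with $|I'|\leq|I|/3$ and $\operatorname{dist}(I,I')\leq P|I|/2$ is ripe. The parent of a cell is not ripe, so all cells within distance $P|I|/2$ of $I$ have length at least $|I|/3$. This proves (ii) and the statement about adjacent cells.

Lemmas \ref{lem:A}(i),(ii) and \ref{lem:feed}(iii) imply
\begin{equation}\label{osc}
|a(t;l)-a(s;l)|\leq CK^{-1}\log K\qquad\text{if }0\leq t-s\leq l\leq l_*(t).
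\end{equation}
Also, $\theta$ changes by at most $4\lambda\leq1/K$ between adjacent blocks. The lower bound in (iii) holds by ripeness. Since the parent of the cell is not ripe, there is $s$ with $|s-t|\leq6P\tau(t)$ and $a(s;3\tau(t))<\theta(s)-D$. Now \eqref{osc} with $l=6P\tau(t)$ and Lemma~\ref{lem:A}(i) give the upper bound. Finally, (iv) follows from \eqref{osc} and
\[
a(s;l)\geq a(s;\tau(s))-\frac3K\Big(1+\log_3\frac l{\tau(s)}\Big).\qedhere
\]
\end{proof}

We record one consequence of (i): for every $l_0>0$,
\begin{equation}\label{transport}
\int_{-\infty}^{t-l_0}\frac{\sqrt{K\tau(s)}}{(t-s)^{3/2}}\,ds\leq\frac{C\sqrt K}b\Big(1+\sqrt{l_*/l_0}\Big).
\end{equation}
Indeed, $\tau(s)\leq81l_*/b^2$ in blocks $m$ and $m-2$. In a block $m'\leq m-4$ we have $\tau(s)\leq3^{-m'}/b^2$ and $t-s\geq(m')^43^{-m'-2}$.

The flame will follow a smooth curve which visits the rectangles of the cells in their order.

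\begin{lemma}\label{lem:gamma}
There is a smooth curve $\gamma$ with $\gamma(I)\subset Q_I$ for every cell $I$, such that $\delta(t)=1/|\gamma'(t)|$ satisfies, for all $s,t<T$,
\begin{gather}
C^{-1}\tau(t)\leq K\delta(t)^2\leq C\tau(t),\qquad|\gamma''(t)|\leq\frac C{K\delta(t)^3},\label{g1}\\
|\gamma(s)-\gamma(t)|\geq C^{-1}\min\big\{|s-t|/\delta(t),\,K\delta(t)\big\}.\label{g2}
\end{gather}
\end{lemma}

\begin{proof}
At the common endpoint of adjacent cells $I,I'$, let $\gamma$ cross the common segment of $Q_I$ and $Q_{I'}$ perpendicularly at its midpoint. Near that time, let it have constant velocity of size $(K/\min\{|I|,|I'|\})^{1/2}$. The entry and exit points of $Q_I$ are interior points of two different sides. Join them by a smooth regular simple arc in the interior of $Q_I$.

The rectangles of cells have $\alpha\leq1$, and adjacent ones have comparable areas. After dividing lengths by $(K|I|)^{1/2}$ and times by $|I|$, there are thus only finitely many configurations of $Q_I$ and its two neighbours, and they do not depend on $K$. Fix one arc for each configuration. This gives \eqref{g1}. It also gives \eqref{g2} when $t\in I$ and $s$ lies in $I$ or in an adjacent cell, since the corresponding three arcs form one of finitely many regular simple arcs. The union of the three rectangles contains a disc of radius $C^{-1}(K|I|)^{1/2}$ about $\gamma(t)$. This gives \eqref{g2} for all other $s$.
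\end{proof}

Next, we place the pellets. They depend on a sequence of \emph{controls}
\[
(\sigma_j,\omega_j)_{j\geq0}\in X=\big([20,\sigma_*]\times[\tfrac12,2]\big)^{\mathbb N},
\]
and we put $\sigma_j=20$, $\omega_j=1$ for $j<0$. Starting from the time $-2\cdot3^{-m_0}$, define
\[
\delta_j=\delta(t_j),\qquad q_j=\sigma_j\delta_j^2,\qquad t_{j+1}=t_j+q_j,\qquad x_j=\gamma(t_j),
\]
with the indices shifted so that $t_0$ is the first nonnegative term. There are finitely many negative indices, and more than $J$ of them. By \eqref{g1}, each step is much shorter than the current cell, and $t_j\uparrow T$. Let $B_j$ be the closed disc with centre $x_j$ and radius $\rho\delta_j$, and put
\[
t_j^-=t_j-\delta_j^2,\qquad t_j^+=t_j+3\delta_j^2,\qquad Z_j=B_j\times[t_j^-,t_j^+],\qquad W_j=[t_j^-,t_{j+1}^-).
\]
The pellet in $B_j$ is meant to burn within the box $Z_j\subset\R^2\times W_j$.

By \eqref{g1}, the chain is locally almost straight: for fixed $L$ and $|i-j|\leq L$,
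\begin{equation}\label{straight}
|\delta_i-\delta_j|+|x_i-x_j-(t_i-t_j)\gamma'(t_j)|\leq C(L)\,\delta_j/K .
\end{equation}
By \eqref{g2}, for small $\rho$ and all $i\neq j$,
\begin{equation}\label{sep}
\operatorname{dist}(B_i,B_j)\geq C^{-1}\min\{|i-j|,K\}\max\{\delta_i,\delta_j\}.
\end{equation}

The reaction outside the boxes will be bounded by a small multiple of
\[
\Phi(x,t)=\frac{\delta(t)^2}{\big(\delta(t)^2+|x-\gamma(t)|^2\big)^2}.
\]
Up to a factor $C_K$, this function equals $\tau/\vartheta^2$, where $\tau=\tau(t)$ and $\vartheta=\tau+|x-p(t)|^2$.

\begin{lemma}\label{lem:Phi}
We have $\int\Phi\,dx=\pi$ and $\int|x-\gamma(t)|\,\Phi\,dx\leq C\delta(t)$. Moreover, $\int_0^T\Phi(x,t)\,dt\leq C_K$ for all $j$ and all $x\in B_j$.
\end{lemma}

\begin{proof}
The first two statements are direct computations. In block $m'$, the function $\tau$ is comparable to $3^{-N(m')}\leq3^{-m'}$ up to a factor $C_K$. By \eqref{area}, this block contributes to the last integral at most $C_K\min\{1,3^{-m'}h^{-2}\}$, where $h$ is its distance from $x$. If $|m'-m(t_j)|\geq4$, a whole block separates it from $x_j$, and $h\geq C^{-1}(m')^43^{-m'/2}$. So the contributions have a bounded sum.
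\end{proof}

The following lemma shows that the old pellets bring the temperature near the flame, divided by $\Lambda$, to the level $\theta-D$, while the rest of the plane stays colder.

\begin{lemma}\label{lem:far}
Let $j\geq0$ and $t\in[t_j^-,t_{j+1}^+]$. For each $i<j-J$, let $\bar\nu_i$ be a positive measure of mass $q_i$ on $Z_i$. Then $F=G*\sum_{i<j-J}\bar\nu_i$ satisfies
\begin{align}
F(x,t)&\leq\theta-D+\mu/2&&\text{for }x\in\R^2,\label{F1}\\
F(x,t)&\geq\theta-D-\mu/2&&\text{for }x\in B_{j+1},\label{F2}\\
e^{\Lambda F(x,t)}&\leq e^{(\beta+4)\Lambda}+C_Ke^{-\Lambda(D-\mu/2)}\Phi(x,t)&&\text{for }x\in\R^2.\label{F3}
\end{align}
\end{lemma}

\begin{proof}
Associate with each $s\in[t_i,t_{i+1})$ the probability measure $\bar\nu_i/q_i$. Then $F(x,t)$ is the integral over $s\in[-2\cdot3^{-m_0},t_{j-J})$ of an average of $G(x-y,t-r)$, where
\[
|y-\gamma(s)|\leq C\delta(s),\qquad|y-p(s)|^2\leq CK\tau(s),\qquad|r-s|\leq C\tau(s)/K.
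\]
Write $l=t-s$, $\tau=\tau(t)$, $\delta=\delta(t)$ and $\vartheta=\tau+|x-p(t)|^2$. We have $J\delta^2\leq t-t_{j-J}\leq\tau$. By Lemma~\ref{lem:cell}(ii), $|r-s|\leq l/2$. Hence \eqref{G} gives
\begin{equation}\label{move}
|G(x-y,t-r)-G(x-p(s),l)|\leq C\sqrt{K\tau(s)}\;l^{-3/2}.
\end{equation}

\emph{Case 1: $\vartheta\leq l_*/P$.} We claim that
\begin{equation}\label{case1}
|F(x,t)-a(t;P\vartheta)|\leq C\big(J^{-1/2}+K^{-1/2}\big).
\end{equation}
For $l\geq l_*$, the integral of \eqref{move} is at most $C/K$ by \eqref{transport}.

For $P\vartheta\leq l\leq l_*$, we have $|x-p(s)|^2\leq CKl$ and $\tau(s)\leq5l/P$. Comparing exponents, we find that the left side of \eqref{move} is at most
\[
CK\big(\tau(s)/l\big)^{1/2}\,G(p(t)-p(s),l).
\]
Here $(\tau(s)/l)^{1/4}\leq CK^{-2}$, and also $(\tau(s)/l)^{1/4}\leq Ce^{a(t;l)-\theta}$ by Lemma~\ref{lem:cell}(iv). Since $G(p(t)-p(s),l)=-\partial_la(t;l)$, the total error from these lags is at most
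\[
\frac CK\int_\tau^\infty e^{a(t;l)-\theta}\big(-\partial_la(t;l)\big)\,dl\leq\frac CK\,e^{a(t;\tau)-\theta}\leq\frac CK.
\]
The times $s<-2\cdot3^{-m_0}$, which are absent from $F$, contribute at most $CK^{-1/2}$ to $A$ by Lemma~\ref{lem:A}(iii). Together with Lemma~\ref{lem:A}(ii), this shows that the part of $F$ with $l\geq P\vartheta$ equals $a(t;P\vartheta)+O(K^{-1/2})$.

It remains to bound the part with $J\delta^2\leq l\leq P\vartheta$. Consider the times $s$ with $l\in[h,3h]$, where $h\geq J\delta^2$. For them, $\delta(s)\leq C(\delta+\sqrt h/K)$ by Lemma~\ref{lem:cell}(ii). We estimate the measure of those for which $\gamma(s)$ lies in a given disc of radius $\sqrt h$. The cells whose rectangles have diameter at most $\sqrt h$ account for at most $Ch/K$, by comparison of areas. At most $C$ larger rectangles of cells meet the disc, and each accounts for at most $C\sqrt h\,\sup\delta(s)$ by \eqref{g2}. So the measure is at most $C(\delta\sqrt h+h/K)$. Covering the plane by such discs and summing the Gaussian weights, we see that the lags in $[h,3h]$ contribute at most
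\begin{equation}\label{level}
C\big(\delta/\sqrt h+1/K\big).
\end{equation}
If $\vartheta\leq K^2\tau$, only $O(\log K)$ ranges $[h,3h]$ are needed. If $\vartheta>K^2\tau$, the sources with $l\leq\vartheta/K^2$ satisfy $|y-p(t)|^2\leq C\vartheta/K$, hence $|x-y|^2\geq\vartheta/8$. They contribute at most $C/K^2$ by \eqref{G}, and again $O(\log K)$ ranges remain. Summing \eqref{level}, we obtain \eqref{case1}.

Now \eqref{F1} follows from \eqref{case1}, the inequality $a(t;P\vartheta)\leq a(t;\tau)$ and Lemma~\ref{lem:cell}(iii). It implies \eqref{F3}, because $\vartheta\leq C_K\tau$ and $e^{\Lambda\theta}\leq1/\tau$. If $x\in B_{j+1}$, then $\vartheta\leq CK\tau$, so Case 1 applies. Moreover, $a(t;P\vartheta)\geq a(t;\tau)-CK^{-1}\log K$, which gives \eqref{F2}.

\emph{Case 2: $\vartheta>l_*/P$.} Put $\vartheta'=\min\{\vartheta,3^{-m}\}$ and $l_0=\vartheta'/(K^2b)$. Then $l_0\geq l_*/(PK^2b)\geq\tau$. By Lemma~\ref{lem:feed}(iii), the sources with $l\leq l_0$ satisfy $|y-p(t)|^2\leq C\vartheta/K$, so they contribute at most $Cl_0/\vartheta\leq1$. By \eqref{move} and \eqref{transport}, the other sources contribute at most $A(x,t;l_0)+1$. Lemma~\ref{lem:A} then gives
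\[
F(x,t)\leq A(x,t;\vartheta')+\beta+2\leq a(t;\vartheta')+\beta+3 .
\]
Since $a(t;\vartheta')\leq a_N(t)+\beta\leq\theta-S+C_1+\beta$, the choice of $S$ yields $F\leq\theta-1$. This proves \eqref{F1}.

If $\vartheta\geq3^{-m}$, then $F\leq\beta+4$ by Lemma~\ref{lem:A}(iii), and \eqref{F3} holds. Otherwise, Lemmas \ref{lem:feed}(i), \ref{lem:cell}(i) and \eqref{theta} give
\[
F(x,t)\leq\theta+C_K-\kappa\log_3(\vartheta/\tau).
\]
Take the convex combination of this bound, with weight $2\lambda/\kappa$, and \eqref{F1}. The result is
\[
\Lambda F\leq\Lambda(\theta-D+\mu/2)+C_K-2\log(\vartheta/\tau),
\]
which implies \eqref{F3}.
\end{proof}

The missing amount $D$ is supplied by the most recent pellets, and it is tuned by $\sigma_j$.

\begin{lemma}\label{lem:near}
Let $j\geq0$. For $j-J\leq i\leq j$, let $\nu_i$ be a positive measure on $Z_i$ with mass in $[q_i/4,2q_i]$. Put
\[
V=G*\sum_{i=j-J}^j\nu_i,\qquad f(s)=V(x_{j+1},t_{j+1}+s\delta_j^2).
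\]
\begin{itemize}
\item[(i)] The function $f$ is nondecreasing on $(-\infty,1]$, and $f'\geq24\mu$ on $[-1,1]$.
\item[(ii)] On $[-1,1]$, we have $f\geq2D$ if $\sigma_j=20$, and $f\leq D/2$ if $\sigma_j=\sigma_*$.
\item[(iii)] At the time $t_{j+1}+s\delta_j^2$, we have $|V-f(s)|\leq\mu/4$ on $B_{j+1}$, and $V\leq f(s)$ on $B_k$ for $k\geq j+2$.
\end{itemize}
\end{lemma}

\begin{proof}
By parabolic scaling we may assume that $\delta_j=1$. Let $h_i=t_{j+1}-t_i$ and $(y,r)\in Z_i$. By \eqref{straight},
\[
h_i\geq\sigma_j+19(j-i),\qquad\big||x_{j+1}-y|-h_i\big|\leq1,
\]
and the lag $l=t_{j+1}+s-r$ lies in $[h_i+s-4,h_i+s+2]$. For $s\leq1$, $l>0$ and $z=x_{j+1}-y$, it follows that
\[
\partial_lG(z,l)=\Big(\frac{|z|^2}{4l}-1\Big)\frac{G(z,l)}l\geq\frac{G(z,l)}l.
\]
So $f$ is nondecreasing. For $|s|\leq1$ we can apply \eqref{C0}. Since $q_i\leq h_i$ and $q_j=h_j=\sigma_j$, we get
\[
\frac{e^{-\sigma_j/4}}{4C_0}\leq f\leq3C_0e^{-\sigma_j/4},\qquad f'\geq\frac{e^{-\sigma_j/4}}{4C_0(\sigma_j+3)}.
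\]
This proves (i) and (ii).

On $B_{j+1}$ we have $|\nabla V|\leq C\sum q_ih_i^{-3}\leq C$, which gives the first part of (iii) for small $\rho$. For the second part, it suffices to check that $|x-y|\geq h_i+1$ for $x\in B_k$. Let $L$ be a large absolute multiple of $J$. The inequality follows from \eqref{sep} if $k-j>L$, and from \eqref{straight} if $2\leq k-j\leq L$.
\end{proof}

We can now define the initial data. In case (b) it suffices to treat $n=2$, because a planar solution is also a solution in $\R^n$. If $n=2$, we assume that $0\in\Omega$ and denote by $\Gamma(x,y,l)$ the heat kernel of $\Omega$.

In case (a) with $n\geq3$, we write points as $\xi=(\xi',\xi_n)$, where $\xi'=0$ is the axis. We may assume that $\Omega$ contains a sphere $\{|\xi'|=r_0,\ \xi_n=0\}$ with $r_0>0$. Rotationally symmetric functions are regarded as functions of the planar variable $x=(|\xi'|-r_0,\xi_n)$. The kernel $\Gamma(x,y,l)$ is then the integral of the heat kernel of $\Omega$ over the sphere represented by $y$.

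Fix a smooth function $\varphi\geq0$ with integral $1$, supported in the unit disc. It is convenient to take $t_0^+$, which does not depend on the controls, as the initial time. Accordingly, $E(x,t)=\int_{t_0^+}^te^u\,ds$. The data are
\begin{equation}\label{data}
u_0=\Lambda\sum_{i\leq0}\omega_iq_i\,\Gamma(\cdot,x_i,t_0^+-t_i),\qquad
v_0=\Lambda\sum_{i\geq1}\frac{\omega_iq_i}{(\rho\delta_i)^2}\,\varphi\Big(\frac{\cdot-x_i}{\rho\delta_i}\Big).
\end{equation}
By \eqref{sep}, we have $0\leq v_0\leq M:=2\Lambda\sigma_*\rho^{-2}\|\varphi\|_\infty$. In case (a), the discs accumulate at one point, and their union shrinks to the origin as $m_0\to\infty$. In case (b), they escape to infinity. Hence, for large $m_0$ and all controls, the data have the size and regularity stated in Theorem~\ref{thm}.

Suppose that the solution with these data is bounded on $[t_0^+,T]$. Put $H=e^{2\beta\Lambda}$. Let $\nu$ be the sum of the point masses $\omega_iq_i$ at $(x_i,t_i)$, $i\leq0$, and of the measure
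\[
\Lambda^{-1}v\,(e^u-H)_+\,dx\,dt\qquad\text{on }\R^2\times(t_0^+,T).
\]

\begin{lemma}\label{lem:kernel}
For large $m_0$, we have $|u-\Lambda\,G*\nu|\leq1$ on $B_i\times[t_0^+,T]$ for all $i\geq1$.
\end{lemma}

\begin{proof}
The omitted source $v\min\{e^u,H\}$ has potential at most $MHT$, which tends to $0$ as $m_0\to\infty$. This settles case (b), where $\Gamma=G$. In case (a), for $x,y$ near the origin and $0<l\leq1$,
\begin{equation}\label{GG}
|\Gamma(x,y,l)-G(x-y,l)|\leq\frac{C_\Omega}{|x-y|+\sqrt l}.
\end{equation}
Indeed, on a compact subset of $\Omega$, the heat kernel of $\Omega$ differs from that of $\R^n$ by a bounded function, by the Gaussian upper bound and the maximum principle. For $n\geq3$, let $r$ and $r'$ be the radii of the spheres represented by $x$ and $y$. The integral of the Euclidean kernel over the second sphere is $G(x-y,l)$ times
\[
\frac{(r')^{n-2}}{(4\pi l)^{(n-2)/2}}\int_{\mathbb S^{n-2}}e^{-rr'(1-z_1)/2l}\,dz=\Big(\frac{r'}r\Big)^{(n-2)/2}\big(1+O(l)\big),
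\]
by Laplace's method. This factor is $1+O(|x-y|+l)$, and \eqref{GG} follows.

By \eqref{GG}, replacing $\Gamma$ by $G$ in \eqref{duh} changes the reaction part by at most $C_\Omega\int v_0(y)|x-y|^{-1}dy$. It changes the part coming from $u_0$ by at most
\[
C_\Omega\Lambda3^{-m_0}/\delta_0\leq C_\Omega C_K\Lambda3^{-m_0/4},
\]
where we used $N(m_0)\leq3m_0/2$. Both errors tend to $0$ as $m_0\to\infty$, uniformly in the controls.
\end{proof}

The last lemma states that suitable controls make every pellet burn on time.

\begin{lemma}\label{lem:main}
Suppose that the solution with data \eqref{data} is bounded on $[t_0^+,T]$, and that for all $j\geq0$,
\begin{align}
E(x_{j+1},t_{j+1})<1&\ \Rightarrow\ \sigma_j=20,& E(x_{j+1},t_{j+1})>1&\ \Rightarrow\ \sigma_j=\sigma_*,\label{fix1}\\
\nu(\R^2\times W_j)<q_j&\ \Rightarrow\ \omega_j=2,&\nu(\R^2\times W_j)>q_j&\ \Rightarrow\ \omega_j=\tfrac12.\label{fix2}
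\end{align}
Then, for all $j\geq1$,
\begin{equation}\label{ontime}
E(x,t_j^-)\leq\tfrac1{10},\qquad E(x,t_j+\delta_j^2)\geq e^{\mu\Lambda}\qquad\text{for }x\in B_j.
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu_i$ be the restriction of $\nu$ to $Z_i$, and let $|\nu_i|$ be its mass. Put
\[
\zeta=e^{-\mu\Lambda/2},\qquad\eta=M\exp(-e^{\mu\Lambda}).
\]
We prove the following statements by induction on $j\geq0$. Bounds on $u$ refer to times $t\geq t_0^+$.
\begin{itemize}
\item[$(A_j)$] $\nu(\R^2\times W_j)=q_j$ and $q_j/4\leq|\nu_j|\leq2q_j$.
\item[$(B_j)$] For times in $W_j$,
\begin{align}
\nu-\nu_j&\leq\zeta\Phi\,dx\,dt,\label{leak}\\
e^u&\leq H+e^{-\mu\Lambda}\Phi\quad\text{on the discs }B_k,\ k>j.\label{wait}
\end{align}
\item[$(C_j)$] If $j\geq1$, then $G*\nu_j\leq C$ on $B_j\times[t_j^+,T]$.
\item[$(D_j)$] Inequalities \eqref{ontime} hold for the index $j+1$.
\end{itemize}
For negative indices, the first statement and \eqref{leak} hold trivially. Assume all four statements for the indices $0,\dots,j-1$.

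\emph{Step 1. The mass of $\nu_j$.} We have
\begin{equation}\label{mass}
\tfrac45\,\omega_jq_j\leq|\nu_j|\leq\omega_jq_j .
\end{equation}
This is clear for $j=0$. For $j\geq1$, by \eqref{E} and $(D_{j-1})$, a fraction at least $e^{-1/10}-\exp(-e^{\mu\Lambda})$ of the fuel in $B_j$ burns within $Z_j$. The truncation by $H$ removes a fraction at most $HT$. This proves \eqref{mass}. In particular, Lemma~\ref{lem:near} applies to $\nu_{j-J},\dots,\nu_j$, and we use its notation $V$ and $f$.

\emph{Step 2. A lower bound for the temperature.} For $i<j-J$, define $\bar\nu_i$ by adding to $\nu_i$ the remaining mass of $\nu$ in $\R^2\times W_i$, placed at $(x_i,t_i)$. By $(A_i)$, the measure $\bar\nu_i$ has mass $q_i$. Let $F$ be as in Lemma~\ref{lem:far}, and let $t\in[t_j^-,t_{j+1}^+]$.

By \eqref{leak}, \eqref{G} and Lemma~\ref{lem:Phi}, moving this mass changes the potential at time $t$ by at most $C\zeta q_i\delta_i(t-t_i)^{-3/2}$. By \eqref{transport} with $l_0=\delta_j^2$, the sum of these errors is at most $C_K\zeta\leq1/\Lambda$. So Lemma~\ref{lem:kernel} gives, on all discs $B_k$ with $k\geq1$,
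\begin{equation}\label{dec}
|u-\Lambda(F+V+R)|\leq2 .
\end{equation}
Here $R\geq0$ is the potential of the part of $\nu$ which lies after the time $t_{j-J}^-$ and outside $Z_{j-J},\dots,Z_j$.

By \eqref{F2} and Lemma~\ref{lem:near}(iii), for $x\in B_{j+1}$ and $|s|\leq1$,
\[
\exp u(x,t_{j+1}+s\delta_j^2)\geq C_K^{-1}\delta_j^{-2}e^{\Lambda(f(s)-D-\mu)}.
\]
Since $f$ is nondecreasing, integration over $[s,s+\frac14]$ gives, for $|s|\leq\frac14$,
\begin{equation}\label{ignite}
f(s)\geq D+3\mu\quad\Longrightarrow\quad E\big(\cdot,t_{j+1}+(s+\tfrac14)\delta_j^2\big)\geq e^{\mu\Lambda}\ \text{ on }B_{j+1}.
\end{equation}

\emph{Step 3. An upper bound for the temperature.} Suppose that $f(s)\leq D-3\mu$ for some $s\in[-1,0]$, and put $t'=t_{j+1}+s\delta_j^2$. We claim that \eqref{leak} and \eqref{wait} hold on $[t_j^-,t']$, that $(C_j)$ holds, and that
\begin{equation}\label{unlit}
E(\cdot,t')\leq\tfrac1{10}\quad\text{on }B_{j+1}.
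\end{equation}

Let $\hat t\leq t'$ be the largest time such that \eqref{leak} holds on $[t_j^-,\hat t)$. If $j=0$, then $\hat t\geq t_0^+$. For $t\in[t_j^-,\hat t]$, the source of $R$ has density at most $C\zeta\delta_j^{-2}$ and acts for a time at most $CJ\delta_j^2$. Hence $\Lambda R\leq1$. On $B_k$ with $k>j$, Lemma~\ref{lem:near} gives $V\leq D-11\mu/4$. So \eqref{dec} and \eqref{F3} yield
\begin{equation}\label{up1}
e^u\leq H/2+C_Ke^{-2\mu\Lambda}\Phi\qquad\text{on }B_k\times[t_j^-,\hat t],\quad k>j.
\end{equation}
By \eqref{G} and \eqref{sep}, we also have
\begin{equation}\label{other}
G*\nu_i\leq C\quad\text{on }B_k\text{ for }k\neq i,\qquad j-J\leq i\leq j.
\end{equation}

We next prove $(C_j)$ under the assumption that $j\geq1$ and $\hat t\geq t_j^+$. After the time $t_j+\delta_j^2$, we have $v\leq\eta$ on $B_j$ by $(D_{j-1})$. Let $w$ be the potential of $ve^u$ restricted to $B_j\times[t_j+\delta_j^2,t_j^+]$, and put $t''=t_j+2\delta_j^2$. For $t\geq t''$, the earlier part of $\nu_j$ has lags at least $\delta_j^2$, so
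\begin{equation}\label{own}
\Lambda\,G*\nu_j\leq C\Lambda+w.
\end{equation}
By \eqref{dec}, \eqref{F1} and \eqref{other}, it follows that $e^u\leq\delta_j^{-2}e^{CJ\Lambda+w}$ on $B_j\times[t'',t_j^+]$. On this set, the argument of Proposition~\ref{prop:small} gives, for $0<l\leq\delta_j^2$,
\[
w(x,t)\leq C\eta\log\frac{3\delta_j^2}l+\eta\,l\sup_{B_j\times[t-l,t]}e^u .
\]
Let $Y$ be the maximum of $(t-t'')e^u$ on $B_j\times[t'',t_j^+]$. If $Y\geq2$, take $l=(t-t'')/Y$ at a maximum point. The last term is then at most $2\eta$. With $h=(t-t'')/\delta_j^2\in(0,1]$, we obtain
\[
Y\leq h\,e^{CJ\Lambda}(3Y/h)^{C\eta}\leq e^{CJ\Lambda}(3Y)^{1/2}.
\]
So $Y\leq e^{CJ\Lambda}$ in all cases, with a new $C$. Consequently $ve^u\leq2\eta e^{CJ\Lambda}\delta_j^{-2}$ on $B_j\times[t_j^+-\delta_j^2/2,t_j^+]$. For $t\geq t_j^+$, the earlier sources of $w$ have lags at least $\delta_j^2/2$, and therefore $w\leq\eta e^{CJ\Lambda}+C\eta\leq1$. Now \eqref{own} gives $(C_j)$, with a constant independent of $j$.

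By \eqref{other} and the statements $(C_i)$, we have $V\leq CJ$ on $B_k$ when $1\leq k\leq j$ and $\max\{t_k^+,t_j^-\}\leq t\leq\hat t$. Since $\beta\geq K$ is much larger than $J$, at these points
\begin{equation}\label{up2}
e^u\leq H/2+e^{CJ\Lambda}\Phi,\qquad v\leq\eta .
\end{equation}

The functions $u$ and $\log\Phi$ are continuous in time, uniformly in $x$. So the bounds for $e^u$ in \eqref{up1} and \eqref{up2} persist slightly beyond $\hat t$ with doubled right sides. These bounds cover all the fuel outside $Z_j$. For large $\Lambda$, the density of $\nu-\nu_j$ is then at most
\[
2\Lambda^{-1}\big(MC_Ke^{-2\mu\Lambda}+\eta e^{CJ\Lambda}\big)\Phi\leq\zeta\Phi .
\]
Hence $\hat t=t'>t_j^+$, which proves \eqref{leak}, \eqref{wait} and $(C_j)$. Finally, integrate \eqref{wait} over all times up to $t'$. By Lemma~\ref{lem:Phi}, $E\leq HT+C_Ke^{-\mu\Lambda}$ on $B_{j+1}$, which gives \eqref{unlit}.

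\emph{Step 4. The controls.} Suppose that $f(0)\leq D-3\mu$. Then \eqref{unlit} and \eqref{fix1} give $\sigma_j=20$, contradicting Lemma~\ref{lem:near}(ii). Suppose that $f(-\frac14)\geq D+3\mu$. Then \eqref{ignite} and \eqref{fix1} give $\sigma_j=\sigma_*$, which is again a contradiction. Since $f'\geq24\mu$, we conclude that
\[
f(-\tfrac12)\leq D-3\mu,\qquad f(\tfrac14)\geq D+3\mu .
\]
Apply Step 3 with $s=-\frac12$ and \eqref{ignite} with $s=\frac14$. As $\delta_{j+1}^2\geq\delta_j^2/2$, we obtain $(B_j)$, $(C_j)$ and $(D_j)$.

By \eqref{mass}, \eqref{leak} and Lemma~\ref{lem:Phi},
\[
\tfrac45\,\omega_jq_j\leq\nu(\R^2\times W_j)\leq\big(\omega_j+\tfrac1{10}\big)q_j .
\]
This mass exceeds $q_j$ if $\omega_j=2$, and it is less than $q_j$ if $\omega_j=\frac12$. So \eqref{fix2} forces it to equal $q_j$. This proves $(A_j)$ and completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
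Fix the parameters as above, with $m_0$ so large that $T\leq\varepsilon$. The constant $M$ does not depend on $m_0$, so it is absolute. It suffices to show that, for some element of $X$, the solution with data \eqref{data} is not bounded on $[t_0^+,T]$. Suppose that all these solutions are bounded.

Equip $X$ with the product topology, in which it is compact and convex. Each of $t_j,x_j,\delta_j,q_j$ depends continuously on finitely many controls. The terms of $v_0$ with $i\geq j$ have total mass at most $C_\Omega\Lambda(T-t_j)$. So $v_0\in L^1$ and $u_0\in L^\infty$ depend continuously on the controls. By Remark~\ref{rem:cont}, so does $u\in L^\infty(\Omega\times[t_0^+,T])$.

Let $\Pi$ and $\Pi'$ be the nearest point projections of $\R$ onto $[20,\sigma_*]$ and $[\frac12,2]$. The formulas
\[
\sigma_j\mapsto\Pi\big(\sigma_j+E(x_{j+1},t_{j+1})-1\big),\qquad
\omega_j\mapsto\Pi'\Big(\omega_j+1-\frac{\nu(\R^2\times W_j)}{q_j}\Big)
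\]
define a continuous map of $X$ into itself. By the Schauder--Tychonoff theorem, it has a fixed point.

A fixed point satisfies \eqref{fix1} and \eqref{fix2}, so Lemma~\ref{lem:main} applies. For all $j\geq1$ it gives
\[
\int_{t_j-\delta_j^2}^{t_j+\delta_j^2}e^{u(x_j,t)}\,dt\geq e^{\mu\Lambda}-\frac1{10}\geq\frac12 .
\]
Since $\delta_j\to0$, the function $u$ is unbounded. This contradiction proves the theorem.
\end{proof}

\end{document}
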